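# A short proof of the oracle inequalities for adaptive denoising under approximate shift-invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harchaoui, Juditsky, Nemirovski and Ostrovskii proved oracle inequalities for least-squares filters applied to a signal near an unknown shift-invariant subspace. The difficulty is that the regressors are built from the same noise as the response. We give a self-contained proof of about one page, in which this dependence is handled by Parseval's identity and $2ab\le a^2+b^2$. The only probabilistic input is the moment generating function of a $\chi^2_2$ variable. The proof treats the constrained and penalized estimators together and gives stronger inequalities, with explicit constants. A small change also gives the optimal exponent of the approximation error for the constrained estimator.

## 1. Introduction

### Setting

Fix integers $m,n\ge0$ and put
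$$M=2m+1,\quad N=2n+1,\quad \kappa^2=N/M,\quad I=\{t\in\mathbb Z:|t|\le n\},\quad J=\{t\in\mathbb Z:|t|\le m+n\}.$$
We observe $y_t=x_t+\sigma\zeta_t$ for $t\in J$. The vector $\zeta$ is standard complex Gaussian: all real and imaginary parts are independent $\mathcal N(0,1)$.

Write $\langle v,w\rangle=\sum_{t\in I}\bar v_tw_t$ and $\|v\|^2=\langle v,v\rangle$. The full $\ell_2(\mathbb Z)$ norm is $\|v\|_2$. The shift is $(\Delta v)_t=v_{t-1}$, and the Fourier transform of a finitely supported sequence is $\tilde v(\theta)=\sum_t v_te^{-2\pi it\theta}$.

A *filter* is a complex sequence $\varphi$ supported in $\{-m,\dots,m\}$. It acts by $\varphi*v=\sum_\tau\varphi_\tau\Delta^\tau v$. Its size is measured by the norm
$$\varrho(\varphi)=\sum_{k=1}^M|\tilde\varphi(k/M)|,$$
which is $\sqrt{2m+1}\,\|F_m[\varphi]\|_1$ in the notation of [1]. The estimators $\hat x_{\rm con}$ and $\hat x_{\rm pen}$ have the form $\hat\varphi*y$, where $\hat\varphi$ solves, respectively,
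$$\min_{\varrho(\varphi)\le\bar\varrho}\|y-\varphi*y\|^2
\qquad\text{or}\qquad
\min_\varphi\ \|y-\varphi*y\|^2+\sigma^2\lambda^2\varrho(\varphi)^2 .$$

Throughout we make Assumption 3.1 of [1].

**Assumption.** We have $x=x^{\mathcal S}+\varepsilon$, where $x^{\mathcal S}$ lies in a subspace $\mathcal S=\Delta\mathcal S$ of $\mathbb C^{\mathbb Z}$ of dimension $s$, and $\|\Delta^\tau\varepsilon\|\le\varkappa\sigma$ for all $|\tau|\le m$.

### Known results

Put
$$\ell=\log(1/\alpha),\qquad R=(1+\kappa^2)\log\frac{m+n}{\alpha}+\varkappa\sqrt\ell .$$
The main theorem of [1], Theorem 3.1, states that for $\bar\varrho>1$ and each fixed feasible $\varphi$, with probability at least $1-\alpha$,
$$\|x-\hat x_{\rm con}\|\le\|x-\varphi*y\|+C\sigma\sqrt{\bar\varrho R+s}.\tag{1}$$
Its penalized counterpart, Theorem 3.2, states that
$$\|x-\hat x_{\rm pen}\|\le\|x-\varphi*y\|+\sigma\Big(\lambda\varrho(\varphi)+C_1Q_1/\lambda+C_2\sqrt{Q_2}\Big),\tag{2}$$
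where $Q_1=R+1$ and $Q_2=\varrho(\varphi)\ell+\varkappa\sqrt\ell+s$. Proposition 3.1 of [1] gives the versions for one-sided filtering.

The approach goes back to Juditsky and Nemirovski [4], who used a different fitting criterion. Inequality (1) first appeared in [2], for one-sided filters with $m=n$. More recently, Ostrovskii [3] obtained near-minimax risk bounds for $\varkappa=0$, using an estimator with an additional constraint. The only proof of (1) that I know is the argument of [1, 2].

### What is new

The main contribution is the proof, in Section 2, of the following theorem.

**Theorem 1.** Let $\alpha\in(0,1)$ and $\gamma=\log(3/\alpha)$, and put
$$A=4(s+\gamma),\qquad B_0=4(2+\kappa^2)\log(eM)+4\gamma,\qquad B=B_0+2\varkappa\sqrt{1+\gamma}.$$
With probability at least $1-\alpha$, the following hold simultaneously for all $\bar\varrho,\lambda>0$ and all choices of minimizers:
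$$\|x-\hat x_{\rm con}\|^2\le\min_{\varrho(\varphi)\le\bar\varrho}\|x-\varphi*y\|^2+\sigma^2(A+4\bar\varrho B),\tag{3}$$
$$\|x-\hat x_{\rm pen}\|^2\le\min_{\varphi}\Big\{\|x-\varphi*y\|^2+\sigma^2\big(\lambda\varrho(\varphi)+B/\lambda\big)^2\Big\}+\sigma^2A.\tag{4}$$

The results of [1] follow by taking square roots. Section 3 gives the details, including two edge cases where the printed forms (1) and (2) need a correction.

Theorem 1 is stronger than those results in two ways. It has leading constant one for the *squared* loss. It also allows the comparison filter and the tuning parameters to depend on the data. Section 4 further improves the dependence on $\varkappa$ in (3) from $\varkappa$ to $\varkappa^{2/3}$, and this exponent is optimal.

## 2. Proof of Theorem 1

We use one standard Chernoff bound.

**Lemma 2.** Let $G$ be a Hermitian quadratic form with $0\le G(v)\le\|v\|_2^2$ for all $v$. Then, for $z\ge0$,
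$$\mathbb P\{G(\zeta)>2\,\mathbb EG(\zeta)+4z\}\le e^{-z}.$$

*Proof.* Diagonalizing gives $G(\zeta)=\sum_j\mu_jX_j$, with $\mu_j\in[0,1]$ and independent $X_j\sim\chi^2_2$. Hence
$$\mathbb Ee^{G/4}=\prod_j(1-\mu_j/2)^{-1}\le e^{\sum_j\mu_j}=e^{\mathbb EG/2}.$$
Apply Markov's inequality. ∎

Rescale so that $\sigma=1$, and set $\zeta_t=0$ outside $J$. Let $P$ be the orthogonal projector of $\mathbb C^I$ onto $V=\{v|_I:v\in\mathcal S\}$. Put
$$\xi=\zeta|_I,\qquad \eta=\xi-P\xi,$$
and extend $\eta$ by zero outside $I$. For $1\le k\le M$, let $u_k$ be the filter with entries $M^{-1}e^{2\pi ik\tau/M}$, $|\tau|\le m$. Define
$$Z=\max_k|\langle\eta,u_k*y\rangle|.$$

### Step 1. It suffices to show that $\|P\xi\|^2\le A$ and $Z\le B$

Each estimator minimizes $F(\varphi)=\|y-\varphi*y\|^2+p(\varphi)$ over a convex set, with $p=0$ or $p=\lambda^2\varrho^2$. Let $\varphi$ be in that set, and put $\psi=\hat\varphi-\varphi$ and $h=\psi*y$. Since $p$ is convex, for $0<a<1$,
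$$F(\hat\varphi)\le F\big((1-a)\hat\varphi+a\varphi\big)\le(1-a)F(\hat\varphi)+aF(\varphi)-a(1-a)\|h\|^2 .$$
Subtract $(1-a)F(\hat\varphi)$, divide by $a$ and let $a\to0$. This gives $F(\hat\varphi)\le F(\varphi)-\|h\|^2$. As $y=x+\xi$ on $I$, expanding the squares yields
$$\|x-\hat\varphi*y\|^2-\|x-\varphi*y\|^2\le p(\varphi)-p(\hat\varphi)+2\operatorname{Re}\langle\xi,h\rangle-\|h\|^2 .$$

Split $\xi=P\xi+\eta$. For the first part, $2\operatorname{Re}\langle P\xi,h\rangle-\|h\|^2\le\|P\xi\|^2$. For the second, Fourier inversion reads $\psi=\sum_k\tilde\psi(k/M)u_k$, so $|\langle\eta,h\rangle|\le Z\varrho(\psi)$. Therefore
$$\|x-\hat\varphi*y\|^2-\|x-\varphi*y\|^2\le\|P\xi\|^2+2Z\big(\varrho(\varphi)+\varrho(\hat\varphi)\big)+p(\varphi)-p(\hat\varphi).\tag{5}$$

Suppose that $\|P\xi\|^2\le A$ and $Z\le B$. Then (5) gives (3) at once. It also gives (4), because $2B\varrho(\hat\varphi)-\lambda^2\varrho(\hat\varphi)^2\le B^2/\lambda^2$.

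### Step 2. Bound $Z$ by nonnegative quadratic forms

We treat the three parts of $y=x^{\mathcal S}+\varepsilon+\zeta$ in turn.

Shift-invariance gives $u_k*x^{\mathcal S}\in\mathcal S$, so $\langle\eta,u_k*x^{\mathcal S}\rangle=0$.

By Cauchy–Schwarz,
$$|\langle\eta,u_k*\varepsilon\rangle|\le\varkappa\sqrt H,\qquad H:=\frac1{M\varkappa^2}\sum_{|\tau|\le m}|\langle\eta,\Delta^\tau\varepsilon\rangle|^2,$$
where $H:=0$ if $\varkappa=0$.

Since $\eta$ vanishes outside $I$, Parseval's identity gives
$$|\langle\eta,u_k*\zeta\rangle|=\Big|\int_0^1\overline{\tilde\eta}\;\tilde u_k\,\tilde\zeta\,d\theta\Big|\le\int_0^1|\tilde u_k|\,\frac{|\tilde\eta|^2+|\tilde\zeta|^2}{2}\,d\theta=:G_k .\tag{6}$$

Hence $Z\le\varkappa\sqrt H+\max_kG_k$.

### Step 3. Apply Lemma 2

The map $\zeta\mapsto\eta$ is a linear contraction, $\|\Delta^\tau\varepsilon\|\le\varkappa$, and $|\tilde u_k|\le1$. So $\|P\xi\|^2$, $H$ and each $G_k$ are Hermitian forms in $\zeta$ lying between $0$ and $\|\zeta\|_2^2$. We only need their means.

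For deterministic $v$ we have $\mathbb E|\langle\eta,v\rangle|^2\le2\|v\|^2$. Thus
$$\mathbb E\|P\xi\|^2\le2s,\qquad \mathbb EH\le2,\qquad \mathbb E|\tilde\eta(\theta)|^2\le2|J|=\mathbb E|\tilde\zeta(\theta)|^2 .$$
For $|\theta|\le\frac12$,
$$|\tilde u_k(k/M+\theta)|=\Big|\frac{\sin\pi M\theta}{M\sin\pi\theta}\Big|\le\min\Big(1,\frac1{2M|\theta|}\Big),$$
and the right side integrates to $\log(eM)/M$. Since $|J|\le(1+\kappa^2)M$, we get $\mathbb EG_k\le2(1+\kappa^2)\log(eM)$.

Apply Lemma 2 with $z=\gamma$ to $\|P\xi\|^2$ and $H$, and with $z=\gamma+\log M$ to each of the $M$ forms $G_k$. Outside an event of probability at most $3e^{-\gamma}=\alpha$,
$$\|P\xi\|^2\le A,\qquad H\le4(1+\gamma),\qquad\max_kG_k\le B_0 .$$
By Step 2, these bounds imply $Z\le B$. This proves Theorem 1. ∎

### Comparison with the earlier proof

The central step is (6). It separates $\eta$ from $\zeta$ pointwise, so their correlation never has to be computed. Bounding $|\tilde\eta|$ and $|\tilde\zeta|$ by their suprema would also separate them, but it would multiply the logarithm from the maximum by the logarithm from $\int|\tilde u_k|$. Treating the whole integral as one quadratic form makes the two logarithms add.

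| Task | In [1, Appendices A–B] | Here |
|---|---|---|
| Noise against filtered noise | Convolution matrices, maximization over phases, two indefinite forms per frequency, circulant embedding, nuclear-norm duality | Line (6) |
| Logarithmic factor | A zero-padding lemma, proved by summing Dirichlet kernels over shifted grids | One elementary integral |
| Cross term of the comparison filter | A separate step with three deviation bounds | Absent, since only $\hat\varphi-\varphi$ enters |
| Concentration | Gaussian tails, the Laurent–Massart inequality [7], and its extension to indefinite forms | Lemma 2 |
| Penalized estimator | A second argument with two cases | One line after (5) |

The projector $P$, the union bound over the filters $u_k$, the form $H$ and the logarithmic size of the Dirichlet kernel all appear in [1]. Keeping the term $-\|h\|^2$ is a standard device for sharp oracle inequalities [5], and it is combined with a projection of the noise for the fixed-design Lasso in [6]. I have not seen either this device or (6) used for the present theorem.

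## 3. Recovering the statements of [1]

Taking square roots in Theorem 1 gives, for every $\alpha\in(0,1)$,
$$\|x-\hat x_{\rm con}\|\le\|x-\varphi*y\|+\sigma\sqrt{A+4\bar\varrho B}\qquad(\varrho(\varphi)\le\bar\varrho),\tag{7}$$
$$\|x-\hat x_{\rm pen}\|\le\|x-\varphi*y\|+\sigma\big(\lambda\varrho(\varphi)+B/\lambda+\sqrt A\big).\tag{8}$$

**The explicit bounds.** The proofs in [1] end with bounds written in terms of
$$c_\alpha=\sqrt{2\log(16/\alpha)},\qquad V_\alpha=2(1+4\kappa)^2\log[110(m+n+1)/\alpha].$$
We have $\sqrt A\le2\sqrt s+\sqrt2\,c_\alpha$ and $B\le6V_\alpha+\sqrt2\,c_\alpha\varkappa$. So (7) and (8) recover those bounds for all parameter values, up to absolute constants in the remainders.

**The printed forms.** Let $\alpha\le\frac12$, and let $m+n\ge1$ so that $R$ is defined. Then
$$\gamma\le3\ell,\qquad 1+\gamma\le5\ell,\qquad \log(eM)\le4\log\frac{m+n}\alpha .$$
Consequently $A\le4s+12\ell$ and $B\le44R$. Also $\ell\le R$.

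- For $\bar\varrho\ge1$ we get $A+4\bar\varrho B\le188(\bar\varrho R+s)$. This proves **(1) with $C=14$**.
- If $\varrho(\varphi)\ge1$, then $\sqrt A\le4\sqrt{Q_2}$. If $\lambda\le\sqrt{Q_1}$, which includes the choice recommended in [1], then $\sqrt A\le2\sqrt{Q_2}+4Q_1/\lambda$. In either case we obtain **(2) with $C_1=48$ and $C_2=4$**.
- For arbitrary $\varphi$ and $\lambda$, (2) holds with $Q_2+\ell$ in place of $Q_2$.

The threshold $\frac12$ can be replaced by any fixed $\alpha_0<1$, with other constants.

These two qualifications are needed by any proof. The printed forms in [1] replace $\log(16/\alpha)$ by $\log(1/\alpha)$, and (2) also drops an additive term $c_\alpha$. Section 5 shows that the first simplification fails as $\alpha\to1$, and that the second fails for $\varphi=0$ as $\lambda\to\infty$.

**One-sided filtering.** In Proposition 3.1 of [1], the residual is $\Delta^{-m}y-\varphi*y$ and the error is $\Delta^{-m}x-\varphi*y$. Make these replacements in Step 1 and take $\xi=(\Delta^{-m}\zeta)|_I$. Steps 2 and 3 are unchanged, since they use only that $\xi$ consists of $N$ distinct coordinates of $\zeta$. The penalty in that proposition corresponds to multiplying $\lambda$ by $\sqrt{(m+1)/M}\in[2^{-1/2},1]$, which affects only $C_1$.

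## 4. The optimal exponent of $\varkappa$

Inequality (5) holds for any subspace $V$. Enlarging $V$ improves the theorem.

**Proposition 3.** Fix $\bar\varrho>0$ and put $T=\gamma+\log(eM)$. With probability at least $1-\alpha$,
$$\|x-\hat x_{\rm con}\|^2\le\min_{\varrho(\varphi)\le\bar\varrho}\|x-\varphi*y\|^2+\sigma^2\Big(A+4\bar\varrho B_0+12(\bar\varrho\varkappa)^{2/3}T^{1/3}\Big).$$

*Proof.* We may assume $\sigma=1$ and $\varkappa>0$. Put $r=(\bar\varrho\varkappa)^{2/3}T^{1/3}$ and $w_k=(u_k*\varepsilon)|_I$. Orthogonality of the $u_k$ gives
$$\sum_k\|w_k\|^2=\frac1M\sum_{|\tau|\le m}\|\Delta^\tau\varepsilon\|^2\le\varkappa^2 .$$
So at most $r$ of the $w_k$ satisfy $\|w_k\|^2>\varkappa^2/r$. Add these vectors to $V$. Then $\dim V\le s+r$, and $\eta$ is orthogonal to them.

Every form $H_k=r\varkappa^{-2}|\langle\eta,w_k\rangle|^2$ is now at most $\|\zeta\|_2^2$ and has mean at most $2$. In Step 3, use these $M$ forms, with $z=\gamma+\log M$, in place of $H$. With probability at least $1-\alpha$,
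$$\|P\xi\|^2\le A+4r,\qquad Z\le B_0+2\varkappa\sqrt{T/r}.$$
Insert these bounds in (5) and use $\bar\varrho\varkappa\sqrt{T/r}=r$. ∎

Since $12(\bar\varrho\varkappa)^{2/3}T^{1/3}\le8\bar\varrho\varkappa+4T$, for $\bar\varrho\ge1$ this remainder is never worse than that of (3) by more than a constant factor. Example 1 below shows that the exponent $2/3$ of $\varkappa$ cannot be lowered.

## 5. Two examples

These examples are not used in the proofs above. In both, $\sigma=1$ and the comparison filter is $\varphi=0$.

**Example 1.** Take $m=N$ and $\bar\varrho=2$. Let $x_{n+1}=a:=9N^{3/2}$, and let $x_t=0$ for all other $t$. The Assumption holds with $x^{\mathcal S}=0$, $s=0$ and $\varkappa=a$. The comparison filter has zero loss.

Here $|J|=3N$. By the usual $\chi^2$ tail bounds, with probability at least $1-2e^{-cN}$ for an absolute $c>0$, we have $\|\zeta\|^2\ge N$ and $\|\zeta\|_2^2\le9N$.

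Define $\psi_\tau=\zeta_{\tau+n+1}/a$ for $-N\le\tau\le-1$, and $\psi_\tau=0$ otherwise. Then $\psi*x=\zeta=y$ on $I$. On the event above,
$$\varrho(\psi)\le M\|\psi\|_2\le1,\qquad \|y-\psi*y\|=\|\psi*\zeta\|\le\sqrt N\,\|\psi\|_2\|\zeta\|_2\le1 .$$
Hence $\|y-\hat x_{\rm con}\|\le1$, and
$$\|x-\hat x_{\rm con}\|^2\ge(\sqrt N-1)^2\asymp\varkappa^{2/3}.$$

For $\alpha=\frac12$, the quantities $A$, $B_0$ and $T$ are $O(\log N)$. So the exponent of $\varkappa$ in Proposition 3 is optimal.

Now choose $\alpha$ with $\log(1/\alpha)=a^{-2}$. Then (1) would give a squared loss of $O(\log N)$ with probability at least $1-\alpha\asymp N^{-3}$. For large $N$ this probability exceeds $2e^{-cN}$, a contradiction. Thus (1) cannot hold with one absolute constant as $\alpha\to1$.

**Example 2.** Take $n=0$, $m=s=\varkappa=1$, $x_t=a^t$ and $\lambda=\sqrt a$, and let $a\to\infty$. The filter whose only nonzero entry is $\psi_{-1}=y_0/y_1$ has zero residual. Its penalty is $9a|y_0/y_1|^2$, which tends to $0$ almost surely.

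Hence the loss of $\hat x_{\rm pen}$ tends to $|\zeta_0|$, whose $(1-\alpha)$-quantile is $\sqrt{2\ell}$. The right side of (2) tends to $1+C_2(1+\sqrt\ell)^{1/2}$, which is smaller for small $\alpha$. So the term of order $\sqrt\ell$ in (8) cannot be omitted in general.
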